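# Expanding and collapsing elastic bodies: a sharp existence criterion, arbitrary shapes, and nonlinear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sideris constructed spherically symmetric expanding and collapsing motions of an isotropic, scale-invariant elastic ball in vacuum, assuming a sufficiently large shear modulus. We improve this theorem in three ways. We replace the largeness assumption by a necessary and sufficient condition, and prove uniqueness. For large shear modulus we remove spherical symmetry and isotropy, so the body may be any smooth bounded domain. Finally, for every negative degree of homogeneity, we prove that the expanding motions are globally nonlinearly stable under perturbations with no symmetry, assuming only the standard coercivity condition of the local theory.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded connected domain with smooth boundary and outer normal $n$. The strain energy $W:GL_+(3)\to[0,\infty)$ satisfies
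$$W(\lambda RF)=\lambda^hW(F)\quad(\lambda>0,\ R\in SO(3)),\qquad W(I)=1,$$
for some $h\neq0$. It is *isotropic* if also $W(FR)=W(F)$. With $S=DW$, a body surrounded by vacuum moves according to
$$x_{tt}=\operatorname{div}S(Dx)\ \text{ in }\Omega,\qquad S(Dx)n=0\ \text{ on }\partial\Omega. \tag{1}$$

A *profile* is an orientation-preserving $C^2$ embedding $\varphi:\overline\Omega\to\mathbb R^3$ such that, for some $\mu\in\mathbb R$,
$$\operatorname{div}S(D\varphi)=\mu\varphi\ \text{ in }\Omega,\qquad S(D\varphi)n=0\ \text{ on }\partial\Omega. \tag{2}$$
If $\ddot a=\mu a^{h-1}$ and $a>0$, then the *separable motion* $x=a(t)\varphi(y)$ solves (1). Testing (2) with $\varphi$ gives
$$\mu\int_\Omega|\varphi|^2=-h\int_\Omega W(D\varphi). \tag{3}$$

Suppose $\mu h<0$. Then $v_\infty=(\dot a^2-2\mu a^h/h)^{1/2}$ is a positive constant, and there are two cases.

- If $h<0$, then $a$ is global, convex and unbounded, and $\dot a\to v_\infty$. The body **expands**.
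- If $h>0$, then $a$ is bounded and concave. If it stayed positive forever it would be nondecreasing, so $\ddot a\le -c<0$, which is impossible. The body **collapses** to a point in finite time.

### 1.2 Previous results

Sideris [S, Theorem 10.1] treats the unit ball, isotropic $W$, and $h\notin[0,3]$. Put $f(u)=u^{-h/3}W(\operatorname{diag}(u,1,1))$, so that $f''(1)$ is proportional to the shear modulus. He proves that a radial profile exists if $|f'''|\le Mf''(1)$ on $|u-1|\le\frac18$ and $f''(1)$ is sufficiently large in terms of $h$ and $M$. His model example is
$$W=(\det F)^{h/3}\left[1+c_1(\tfrac13\operatorname{tr}\Sigma-1)+c_2(\tfrac13\operatorname{tr}\operatorname{cof}\Sigma-1)\right],\qquad \Sigma=\frac{(FF^\top)^{1/2}}{(\det F)^{1/3}}, \tag{4}$$
with $c_1,c_2>0$ and $c_1+c_2$ large.

For self-gravitating balls with $h=-1$, radial separable motions were constructed by Calogero [C] for a polytropic model and by Jang and Leslie [JL1] for large shear modulus. Jang and Leslie [JL2] then proved stability of self-similar expansions under radial, zero-energy perturbations. They leave non-radial stability, and stability of their linearly expanding motions, open. Hu, Tu, Wang and Wen [HTWW] proved stability of an affine elastic expansion in the whole space, where there is no boundary. For gases, affine expansions are stable by Hadžić–Jang [HJ] and Shkoller–Sideris [SS].

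For problem (1), I know of no earlier sharp existence or uniqueness theorem for profiles, no construction for general shapes, and no global stability theorem. As in [S], there is no gravity in this paper.

### 1.3 New results

Following [JL1], put $w(u)=W(\operatorname{diag}(u,1,1))$.

**Theorem A (sharp criterion and uniqueness).** *Let $\Omega$ be the unit ball and $h\ne0$. Let $W\in C^3$ be isotropic with $w''(1)>0$, and let $J$ be the component of $\{w''>0\}$ containing $1$. A radial profile $\varphi=\phi(|y|)y/|y|$ exists **if and only if** $w'$ has a zero $u_0\in J$.*

*In that case the profile is unique up to a positive constant factor, and $\mu h<0$. The ratio $r\phi'/\phi$ moves strictly monotonically from $1$ to $u_0$. If $W$ is smooth, so is $\varphi$.*

This contains Sideris's existence theorem. In his notation $w'=u^{h/3-1}g$ and $w''=u^{h/3-2}U_1$, and his Lemma 8.3 and its proof give $U_1>0$ on an interval containing both $1$ and a zero of $g$. Theorem A needs no largeness and no bound on third derivatives, and it covers $0<h\le3$. Section 2 gives explicit examples.

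Call a field $A(y)$ of symmetric linear maps on $3\times3$ matrices *coercive* if, for some $c,C>0$,
$$\int_\Omega ADv:Dv\ge c\|v\|_{H^1}^2-C\|v\|_{L^2}^2\qquad\text{for all }v\in H^1(\Omega;\mathbb R^3).$$
This property survives uniformly small perturbations of $A$. A profile is *coercive* if $D^2W(D\varphi)$ is. This is the standard hypothesis for local well-posedness of (1).

Now consider $W_\beta=W_0+\beta W_1$. Here $W_0,W_1\ge0$ are smooth, $W_i(\lambda RF)=\lambda^hW_i(F)$, and
$$W_0(I)=1,\qquad W_1(I)=0,\qquad D^2W_1(I)[H,H]\ge c\,|\operatorname{dev}\operatorname{sym}H|^2 \tag{5}$$
for some $c>0$, where $\operatorname{dev}\operatorname{sym}$ is the trace-free symmetric part. Isotropy is not assumed. The model (4) has this form, with $\beta=c_1+c_2$ and $c_1/c_2$ fixed.

**Theorem B (arbitrary shapes).** *Let $\Omega$ be any smooth bounded connected domain and $h\notin\{0,1\}$. For all sufficiently large $\beta$, the energy $W_\beta$ has a smooth coercive profile on $\Omega$ with $\mu h<0$.*

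*If $\Omega$ is the unit ball and $W_0,W_1$ are isotropic, then for large $\beta$ the radial profile of Theorem A exists and is coercive.*

Smooth initial data for (1) are *compatible* if all time derivatives of $S(Dx)n$ at $t=0$, computed from the equation, vanish on $\partial\Omega$. For example, one may perturb the data of a smooth separable motion by any small functions in $C_c^\infty(\Omega)$.

**Theorem C (global nonlinear stability).** *Let $h<0$, let $W$ be smooth, and let $\varphi$ be a smooth coercive profile with $\mu>0$. Let $a$ be any positive solution of $\ddot a=\mu a^{h-1}$, and let $0<\nu<\min\{1,|h|/4\}$. There are $\varepsilon_0,C>0$ with the following property. If smooth compatible data $(x_0,x_1)$ satisfy*
$$\varepsilon:=\|x_0-a(0)\varphi\|_{H^9}+\|x_1-\dot a(0)\varphi\|_{H^8}\le\varepsilon_0,$$
*then (1) has a unique smooth solution for all $t\ge0$, and each $x(t,\cdot)$ is an embedding. There is an embedding $\varphi_\infty$ with $\|\varphi_\infty-\varphi\|_{C^1}\le C\varepsilon$ and*
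$$\Big\|\frac{x(t)}{a(t)}-\varphi_\infty\Big\|_{C^1(\overline\Omega)}+\|x_t(t)-\dot a(t)\varphi_\infty\|_{C^1(\overline\Omega)}\le C\varepsilon(1+t)^{-\nu}.$$

Thus, for $h<0$ and large $\beta$, bodies of every smooth shape have stable global expanding motions. In particular, Sideris's expanding solutions for (4) are stable without symmetry when $\beta$ is large.

Collapse to a point, by contrast, is never stable. This follows from Sundman's classical argument in celestial mechanics. Let $\bar x$ be the centre of mass. The energy $\mathcal H$ and the angular momentum $\mathcal L=\int(x-\bar x)\times x_t$ of a classical solution are conserved, and $|\mathcal L|^2\le2\mathcal H\int|x-\bar x|^2$. So an arbitrarily small $\mathcal L\neq0$ prevents collapse to a point.

### 1.4 Quoted results

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$.

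**(E) Elliptic theory** ([M, Chapter 4], [ADN]). Let $A$ be smooth and coercive. Then $A$ satisfies the strict Legendre–Hadamard condition. The map
$$U\mapsto(-\operatorname{div}(ADU),\,(ADU)n),\qquad H^{k+2}(\Omega)\to H^k(\Omega)\times H^{k+1/2}(\partial\Omega),$$
has a finite-dimensional kernel, and its range is the annihilator of that kernel. If $\langle ADU+G,Dv\rangle=\langle f,v\rangle$ for all $v\in H^1$, then
$$\|U\|_{H^2}\lesssim\|f\|+\|G\|_{H^1}+\|U\|.$$
For smooth $W$, a coercive $C^{2,1/2}$ solution of (2) is smooth up to the boundary.

**(K) Trace-free Korn inequality** ([D]). On a smooth bounded connected domain in $\mathbb R^3$,
$$\|v\|_{H^1}\lesssim\|\operatorname{dev}\operatorname{sym}Dv\|+\|v\|.$$
The kernel of $\operatorname{dev}\operatorname{sym}D$ has a basis $K_1,\dots,K_{10}$. Here $K_i(x)=2x_ix-|x|^2e_i$ for $i\le3$, and $K_4,\dots,K_{10}$ generate translations, rotations and dilations.

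**(L) Local theory** (Koch [K, Theorem 1.1]; see also [AOS, Theorem 4.1]). Let $W$ be smooth. Let $\mathcal U$ be an open set of values of $(t,y,x,D_{t,y}x)$ such that $D^2W(Dx)$ is coercive whenever the graph of $(x,D_{t,y}x)$ lies in $\mathcal U$. Smooth compatible data with graph in $\mathcal U$ have a unique maximal smooth solution. If its lifespan $t_*$ is finite, then either its graph is not precompact in $\mathcal U$, or $\int_0^{t_*}\|D^2_{t,y}x\|_\infty\,dt=\infty$. (Koch works at each finite Sobolev order. The alternative does not depend on the order, which gives the smooth version.)

Auxiliary notation is local to each section.

## 2. Proof of Theorem A

For a radial map put $\lambda=\phi/r$, $u=r\phi'/\phi$ and $P=y\otimes y/|y|^2$. Then $\lambda,u>0$, $u(0)=1$, and $r\lambda_r=(u-1)\lambda$. Isotropy and homogeneity give (see [S, Lemma 6.2])
$$D\varphi=\lambda\,(uP+I-P),\qquad S(D\varphi)=\lambda^{h-1}\left[w'(u)P+\tfrac12\big(hw(u)-uw'(u)\big)(I-P)\right].$$
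Also $w'(1)=h/3$, because $S(I)$ is a multiple of $I$ with trace $h$.

The boundary condition is $w'(u(1))=0$. Put
$$z=\mu r^2\lambda^{2-h},\qquad Q(u)=\big(3+h(u-1)\big)w'(u)-hw(u).$$
The divergence of $s_1(r)P+s_2(r)(I-P)$ is $\big(s_1'+2(s_1-s_2)/r\big)y/r$. Hence the interior equation becomes
$$w''(u)\,ru_r=z-Q(u),\qquad rz_r=\big(2u+h(1-u)\big)z. \tag{6}$$
This system is autonomous in $\sigma=\log r$, a classical change of variable in radial elasticity [B]. Note that
$$Q(1)=0,\qquad Q'(u)=\big(3+h(u-1)\big)w''(u).$$

**Lemma 1.** *Along any orientation-preserving radial $C^2$ solution of the interior equation on a ball, with $\mu h<0$, we have $u(r)\in J$ and $hu_r<0$ for all $r>0$.*

*Proof.* Let $\Delta=z-Q(u)=w''(u)ru_r$. The formula for $Q'$ gives
$$r\Delta_r+\big(3+h(u-1)\big)\Delta=rz_r.$$
An integrating factor is $r^3\lambda^h$. Therefore
$$r^4\lambda^hw''(u)\,u_r=\mu\int_0^r\rho^4\lambda^2\big(2u+h(1-u)\big)\,d\rho. \tag{7}$$
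Since $u(0)=1$ and $w''(1)>0$, the claim holds for small $r$.

Suppose it holds on $(0,r_1)$. Then $h(1-u)>0$ there, so the integral in (7) is positive at $r_1$. Neither $w''(u)$ nor $u_r$ can vanish at $r_1$, so both keep their signs at and near $r_1$. The claim follows by continuation. ∎

**Necessity.** For a radial profile, $W(D\varphi(0))>0$, so (3) gives $\mu h<0$. By Lemma 1, $u$ is strictly monotone and $u(1)\in J$. The boundary condition makes $u(1)$ a zero of $w'$.

**Existence.** Let $u_0\in J$ be a zero of $w'$. Since $w'$ increases strictly on $J$ and $w'(1)=h/3$, this zero is unique and $h(1-u_0)>0$.

On $J\times\mathbb R$, system (6) is a $C^1$ autonomous system in $\sigma$. The point $(1,0)$ is a saddle with eigenvalues $-3$ and $2$. Its unstable manifold is locally a graph $u=H(z)$. Take the orbit on this manifold with $hz<0$.

As $\sigma\to-\infty$, $u-1$ decays exponentially. So we may define
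$$\lambda=\exp\int_{-\infty}^\sigma(u-1)\,d\sigma,\qquad r=e^\sigma,\qquad\phi=r\lambda.$$
By (6), $\mu:=zr^{-2}\lambda^{h-2}$ is constant, and $\mu h<0$. It follows that $z$, $u-1$ and $u_\sigma$ are $O(r^2)$. Thus $\phi'=\lambda u>0$ and $\phi''=\lambda\big(u(u-1)+u_\sigma\big)/r=O(r)$. Hence $\varphi$ is $C^2$ at the origin [S, Lemma 5.1], and Lemma 1 shows that $u$ moves monotonically towards $u_0$.

Suppose $u$ never reaches $u_0$. Then it stays in the compact subinterval of $J$ with endpoints $1$ and $u_0$. The equation for $z$ is linear with a bounded coefficient, so the orbit exists for all $\sigma$. Moreover $z_\sigma/z\ge2\min\{1,u_0\}$, so $|z|\to\infty$. Then $|u_\sigma|\to\infty$ by (6), which contradicts the boundedness of $u$.

So $u$ reaches $u_0$. Translate $\sigma$ so that this happens at $\sigma=0$. The construction above then gives a profile.

**Uniqueness.** By Lemma 1, any radial profile gives an orbit in $J\times\mathbb R$ with $hz<0$ that tends to $(1,0)$ as $\sigma\to-\infty$. It is therefore the same branch of the unstable manifold. Its parametrization is fixed by the condition $u=u_0$ at $r=1$, because $u$ is strictly monotone. Finally, $u$ determines $\lambda$ up to a constant factor.

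**Smoothness.** If $W$ is smooth, then $H(z)=1+zH_1(z)$ with $H_1$ smooth. In the variable $\varrho=r^2$, the function $\zeta=z/\varrho$ has a finite limit at $0$ and solves the regular equation
$$\frac{d\zeta}{d\varrho}=\Big(1-\frac h2\Big)\zeta^2H_1(\varrho\zeta).$$
So $z$, $u$ and $\lambda$ are smooth functions of $|y|^2$ near $0$, and $\varphi=\lambda y$ is smooth. ∎

**Example 1 (an exact threshold).** For $p>0$ let
$$W=(\det F)^{h/3}\left(\frac{|F|^2}{3(\det F)^{2/3}}\right)^p.$$
*A radial profile exists if and only if $p>\max\{h/2,-h/4\}$.*

To see this, put $q=(2p-h)/3$, $\eta=u^2/(u^2+2)$ and $e=uw'/w=2p\eta-q$. Then $w'$ has a zero exactly when $0<q<2p$, which is the stated condition. Furthermore
$$u^2w''/w=e^2-e+4p\eta(1-\eta)=e^2+q+2p\eta(1-2\eta).$$
If $h<0$, then $e\le0$ on $[1,u_0]$. If $h>0$, then $\eta\le\frac13$ on $[u_0,1]$. In both cases $w''>0$ on that interval.

**Example 2.** *For $-1\le h<0$, the model (4) has a radial profile for all $c_1,c_2>0$.*

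Put $v=u^{1/3}$ and define $G$ by $3uw'=v^hG(v)$. Then $9u^2w''=v^h[(h-3)G+vG_v]$, and
$$vG_v=\tfrac{2c_1}3\big((h+2)v^2+(1-h)v^{-1}\big)+\tfrac{2c_2}3\big((2-h)v^{-2}+(h+1)v\big)>0.$$
So $G$ increases from $G(1)=h<0$ to $+\infty$, and $w''>0$ as long as $G\le0$.

## 3. Proof of Theorem B

We use a Lyapunov–Schmidt reduction along a manifold of critical points, a standard method [AM]. Here the manifold consists of Möbius maps. The main point is that the reduced function has an interior extremum for every $\Omega$.

Put $\epsilon=1/\beta$. Let $\bar\varphi$ be the mean of $\varphi$, and define
$$\mathcal I(\varphi)=\|\varphi-\bar\varphi\|^2,\qquad\mathcal J_\epsilon(\varphi)=\mathcal I(\varphi)^{-h/2}\int_\Omega(W_1+\epsilon W_0)(D\varphi).$$
The functional $\mathcal J_\epsilon$ is invariant under translations, rotations and dilations of $\varphi$. If $\varphi$ is a critical point, then $\varphi-\bar\varphi$ solves (2) for $W_\beta$, with
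$$\mu=-h\,\mathcal I(\varphi)^{-1}\int_\Omega W_\beta(D\varphi). \tag{8}$$

**Step 1: the critical manifold.** Assume $0\in\Omega$ and let $\iota(y)=y/|y|^2$. For $b\in\mathbb R^3$, let
$$\psi_b(y)=\iota(\iota(y)-b)=\frac{y-|y|^2b}{1-2b\cdot y+|b|^2|y|^2}.$$
This Möbius map has its pole at $p=\iota(b)$, with $p=\infty$ when $b=0$. Let $\mathcal O=\{b:p\notin\overline\Omega\}$.

For $b\in\mathcal O$, $\psi_b$ embeds $\overline\Omega$, and $D\psi_b=\lambda_bR_b$ with $\lambda_b>0$ and $R_b\in SO(3)$. The function $W_1\ge0$ vanishes on $\mathbb R_+SO(3)$. Hence $\mathcal J_0(\psi_b)=0$ and $\mathcal J_0'(\psi_b)=0$. The second variation is
$$\mathcal J_0''(\psi_b)[v,v]=\mathcal I(\psi_b)^{-h/2}\int_\Omega\lambda_b^{h-2}D^2W_1(I)[R_b^\top Dv,R_b^\top Dv].$$
The null space of $D^2W_1(I)$ is exactly $\{\operatorname{dev}\operatorname{sym}H=0\}$, by (5) and because this is the tangent space of $\mathbb R_+SO(3)$ at $I$. If $v=\tilde v\circ\psi_b$, then
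$$|\operatorname{dev}\operatorname{sym}(R_b^\top Dv)|=\lambda_b\,|\operatorname{dev}\operatorname{sym}D\tilde v|\circ\psi_b.$$
Apply (K) on $\psi_b(\Omega)$. It shows that $D^2W_1(D\psi_b)$ is coercive, locally uniformly in $b$. It also shows that the kernel of $\mathcal J_0''(\psi_b)$ has the basis $E_i(b)=K_i\circ\psi_b$, $1\le i\le10$. Since $\psi_{b+b'}=\psi_{b'}\circ\psi_b$, we have $\partial_{b_i}\psi_b=E_i(b)$ for $i\le3$.

**Step 2: reduction.** Fix a compact set $\mathcal C\subset\mathcal O$. We seek $\zeta\in H^4(\Omega)$ and $k\in\mathbb R^{10}$ such that
$$\mathcal J_\epsilon'(\psi_b+\zeta)v=\sum_ik_i\langle E_i(b),v\rangle\ \text{ for all }v,\qquad\langle\zeta,E_i(b)\rangle=0\ \text{ for all }i. \tag{9}$$
After integration by parts, this is a smooth equation with values in $H^2(\Omega)\times H^{5/2}(\partial\Omega)\times\mathbb R^{10}$. At $\epsilon=0$ it has the solution $(\zeta,k)=0$. Its linearization there is an isomorphism, by Step 1 and (E).

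The implicit function theorem gives a solution that is smooth in $(b,\epsilon)$, for $b$ near $\mathcal C$ and $|\epsilon|$ small. It satisfies $\zeta,\partial_b\zeta=O(\epsilon)$ in $H^4$. Write $\varphi_b=\psi_b+\zeta$. Uniformly on $\mathcal C$,
$$\epsilon^{-1}\mathcal J_\epsilon(\varphi_b)=j(b)+O(\epsilon),\qquad j(b):=\mathcal I(\psi_b)^{-h/2}\int_\Omega\lambda_b^h. \tag{10}$$

Suppose $b$ is a critical point of $b\mapsto\mathcal J_\epsilon(\varphi_b)$. Then $\mathcal J_\epsilon'(\varphi_b)$ annihilates $\partial_{b_i}\varphi_b$ for $i\le3$. By invariance it also annihilates $K_i\circ\varphi_b$ for $i\ge4$. These ten functions equal $E_i(b)+O(\epsilon)$. For small $\epsilon$, (9) then forces $k=0$, so $\varphi_b$ is a critical point of $\mathcal J_\epsilon$.

**Step 3: the reduced function.** For $b\ne0$, the maps $\psi_b$ and $\iota_p=\iota(\cdot-p)$ have the same pole, so they differ by a similarity. Put $M_q(p)=\int_\Omega|y-p|^{-2q}dy$. Then
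$$j=M_hV^{-h/2},\qquad V=\mathcal I(\iota_p)=M_1-|\Omega|^{-1}\Big|\int_\Omega\iota_p\Big|^2.$$
Write $p=y_0+d\,n(y_0)$ with $y_0\in\partial\Omega$ and $d>0$ small. The estimates below are uniform in $y_0$. The divergence theorem gives
$$-\partial_dM_q=\int_{\partial\Omega}|y-p|^{-2q}\,n(y)\cdot n(y_0)\,dS(y).$$
On a boundary patch of fixed small size around $y_0$, we have $n(y)\cdot n(y_0)\ge\frac12$ and $|y-p|^2\simeq|y-y_0|^2+d^2$. The rest of the boundary contributes $O(1)$. Hence
$$\partial_dM_q=O(1)\ \ (q<1),\qquad-\partial_dM_1\simeq\log\tfrac1d,\qquad-\partial_dM_q\simeq d^{2-2q}\ \ (q>1).$$
In the same way, $\int_\Omega\iota_p$ and its $d$-derivative are bounded, because $|\iota_p|=|y-p|^{-1}$.

The map $p\mapsto\iota_p\in L^2(\Omega)$ is continuous on all of $\mathbb R^3$, and no $\iota_p$ is constant. So $V\simeq1$ near $\partial\Omega$, and $-\partial_d\log V\simeq\log(1/d)$. Now consider
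$$\partial_d\log j=\partial_d\log M_h-\tfrac h2\,\partial_d\log V.$$

- If $h<1$, the first term is bounded. For small $d$, the sum is negative when $h<0$ and positive when $0<h<1$.
- If $h>1$, choose $1<q<\min\{h,\frac32\}$. Then $M_h\le d^{2q-2h}M_q\lesssim d^{2q-2h}$. So $-\partial_d\log M_h\gtrsim d^{2-2q}$, which dominates the logarithm. The sum is negative for small $d$.

Choose $d_0$ so that these signs hold for $0<d\le2d_0$. Take the compact set $\mathcal C=\{b:\operatorname{dist}(p,\Omega)\ge d_0\}$, which includes $b=0$. Then
$$\min_{\mathcal C}j<\min_{\partial\mathcal C}j\quad(h<0\text{ or }h>1),\qquad\max_{\mathcal C}j>\max_{\partial\mathcal C}j\quad(0<h<1).$$

**Step 4: conclusion.** By (10), for small $\epsilon>0$ the function $b\mapsto\mathcal J_\epsilon(\varphi_b)$ has an extremum in the interior of $\mathcal C$. By Step 2, the corresponding $\varphi_b$ is a critical point of $\mathcal J_\epsilon$.

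It is $O(\epsilon)$-close to $\psi_b$ in $H^4\subset C^{2,1/2}$, so it is an orientation-preserving embedding. Since $\epsilon D^2W_\beta(D\varphi_b)=D^2W_1(D\psi_b)+O(\epsilon)$, it is coercive, and hence smooth by (E). Finally, $\int W_\beta(D\varphi_b)\ge\int W_0(D\varphi_b)>0$, so (8) gives $\mu h<0$.

For the last assertion, write $w=w_0+\beta w_1$, where $w_1'(1)=0<w_1''(1)$. For large $\beta$, $w''>0$ on a fixed neighbourhood of $1$, and $w'$ has a zero $u_0=1+O(\epsilon)$. Theorem A gives a smooth radial profile with $|u-1|\le|u_0-1|$. Therefore
$$D^2W_\beta(D\varphi)=\beta\lambda^{h-2}\big(D^2W_1(I)+O(\epsilon)\big).$$
The bracket is coercive by (K). Multiplying by a smooth positive function $\chi^2$ preserves coercivity, as one sees by applying the inequality to $\chi v$. ∎

## 4. Proof of Theorem C

We factor out the expansion as in [HJ, SS], and combine time differentiation with elliptic estimates as in [K]. We do not try to keep high Sobolev norms bounded. Second normal derivatives are allowed to grow in $L^2$, while certain combinations of time derivatives decay quickly. Interpolating between the two controls the deformation gradient up to the boundary.

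Implicit constants may depend on $\Omega,W,\varphi,a,\nu$. They never depend on the perturbation or on the length of the time interval.

### 4.1 The rescaled equation

Put $m=2/|h|$. Define $\tau\in[\tau_0,\infty)$ by $\tanh\tau=\dot a/v_\infty$, and set
$$\ell=\tanh\tau,\qquad s=\frac{m\,a^{h/2}}{v_\infty}=\sqrt{m/\mu}\,\operatorname{sech}\tau.$$
Then $d\tau/dt=v_\infty/(ma)$. A prime, or $\partial$, now denotes $\partial_\tau$. We have
$$s'=-\ell s,\qquad\ell'=1-\ell^2,\qquad s\simeq e^{-\tau},\qquad 1-\ell=O(e^{-2\tau}).$$
Put $\delta=m\nu$ and $\gamma=\frac32+\delta$. Then
$$0<\delta<\min\{m,\tfrac12\},\qquad\gamma<2,\qquad s^\delta\simeq(1+t)^{-\nu}.$$

Write $x=a(\varphi+\theta)$ and $\Pi=S(D\varphi+D\theta)-S(D\varphi)$. Problem (1) becomes
$$\theta''+m\ell\theta'=s^2(\operatorname{div}\Pi-\mu\theta),\qquad\Pi n=0. \tag{11}$$
Let $A_0=D^2W(D\varphi)$ and $A=D^2W(D\varphi+D\theta)$. Fix $\eta_0>0$ so that $A$ is defined and uniformly coercive whenever $\|D\theta\|_\infty\le\eta_0$. Apply (L) with $\mathcal U=\{|D\theta|<\eta_0\}$. We estimate the resulting solution on a compact interval $[\tau_0,\tau_1]$ of existence.

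The following operators are modelled on the classical Darboux–Weinstein recursion for the Euler–Poisson–Darboux equation. Set
$$c_0=0,\quad c_1=m,\quad c_{k+2}=c_k+2,\qquad L_k=\partial+c_k\ell=s^{c_k}\,\partial\, s^{-c_k},\qquad P_k=L_{k-1}\cdots L_0.$$
Note that $c_k>\delta$ for $k\ge1$, and $c_k\ge2$ for $k\ge2$.

The left side of (11) is $P_2\theta$, and $L_{k+2}(s^2g)=s^2L_kg$. Hence
$$P_{k+2}\theta=s^2(\operatorname{div}P_k\Pi-\mu P_k\theta),\qquad(P_k\Pi)n=0. \tag{12}$$
For $k\ge1$, the operator $P_k-\partial^k$ is a combination of $\partial,\dots,\partial^{k-1}$ with coefficients polynomial in $\ell$. It is also such a combination of $P_1,\dots,P_{k-1}$.

### 4.2 Vector fields and norms

Let $d\in C^\infty(\overline\Omega)$ equal the distance to $\partial\Omega$ on a thin collar $\mathcal V$ of width $\rho_0$. Let $\Gamma_\rho$, $0\le\rho\le\rho_0$, be the parallel surfaces in $\mathcal V$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ at distance at least $\rho_0/2$ from $\partial\Omega$. We use the six operators $T=b\cdot\nabla$ given by
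$$b=\nabla d\times e_i,\qquad b=\tfrac12\operatorname{curl}(\chi\,e_i\times y),\qquad i=1,2,3.$$
All six fields are divergence free and tangent to $\partial\Omega$, so $T^*=-T$. The first three span the tangent planes of each $\Gamma_\rho$. The last three equal $e_i$ near $\Omega\setminus\mathcal V$.

We write $T^\alpha$ for a product of $|\alpha|$ of these operators. The commutator $T^\alpha D-DT^\alpha$ is a combination of the $DT^\sigma$, $|\sigma|<|\alpha|$, with smooth coefficients.

Define
$$\|v\|_s=\|v\|+s\|Dv\|,\qquad [g]=\|g\|+\sup_\rho\|g\|_{L^2(\Gamma_\rho)},\qquad\|g\|_X=[g]+s^{1/2}\|g\|_{H^1},$$
$$\|G\|_*=\sup_{\|v\|_s\le1}s^2|\langle G,Dv\rangle|,\qquad\|f\|_M=\|f\|_\infty+s^{1/2}\mathcal N(Df),$$
where
$$\mathcal N(F)=\|F\|_{L^\infty(\Omega\setminus\mathcal V)}+\Big(\int_0^{\rho_0}\|F\|_{L^\infty(\Gamma_\rho)}^2\,d\rho\Big)^{1/2}.$$

**Lemma 2.**

(a) $[g]^2\lesssim\|g\|\,\|g\|_{H^1}$.

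(b) $\|fg\|_X\lesssim\|f\|_M\|g\|_X$ and $\|f\|_M\lesssim\sum_{|\alpha|\le2}\|T^\alpha f\|_X$.

(c) $\|G\|_*\le s\|G\|$ and $\|G\|_*\lesssim s^{3/2}\|G\|_X$.

*Proof.* (a) This is the multiplicative trace inequality, which is uniform in $\rho$.

(b) The first bound follows from the product rule and $\|g\,Df\|\lesssim[g]\,\mathcal N(Df)$. For the second, use $H^2\subset L^\infty$ on each $\Gamma_\rho$ and in the interior. This gives
$$\|f\|_\infty\lesssim\sum_{|\alpha|\le2}[T^\alpha f],\qquad\mathcal N(Df)\lesssim\sum_{|\alpha|\le2}\|T^\alpha f\|_{H^1}.$$

(c) The first bound is immediate. For the second, integrate by parts and apply (a) to $v$:
$$|\langle G,Dv\rangle|\lesssim[G][v]+\|G\|_{H^1}\|v\|\lesssim s^{-1/2}\|G\|_X\|v\|_s.\qquad∎$$

Put $U_{k,\alpha}=T^\alpha P_k\theta$, so that $U_{k+1,\alpha}=L_kU_{k,\alpha}$. Write $\bar DU=(U,DU)$. With suprema over $[\tau_0,\tau_1]$, define
$$\mathcal E=\sum_{k\ge2,\ k+|\alpha|\le8}\sup\ s^{-\gamma}\big(\|U_{k,\alpha}'\|+\|U_{k,\alpha}\|_s\big),$$
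$$\mathcal X=\sum_{|\alpha|\le6}\sup\|\bar DT^\alpha\theta\|_X+\sum_{k\ge1,\ k+|\alpha|\le7}\sup\ s^{-\delta}\|\bar DU_{k,\alpha}\|_X,\qquad\mathcal Z=\mathcal E+\mathcal X.$$

Equation (11) and the Sobolev product rule give $\|\partial^k\theta(\tau_0)\|_{H^{9-k}}\lesssim\varepsilon$ for $k\le9$. So all these norms are $O(\varepsilon)$ at $\tau_0$. By Lemma 2(b),
$$\|\theta\|_{C^1}\lesssim\mathcal X,\qquad\|\theta'\|_{C^1}\lesssim s^\delta\mathcal X. \tag{13}$$
We assume that $\mathcal Z$ is below a small fixed constant, and prove
$$\mathcal Z\lesssim\eta:=\varepsilon+\mathcal Z^2. \tag{14}$$

### 4.3 The commuted equations

A *nonlinear term* is an expression
$$q=B(y,\ell,D\theta)[g_1,\dots,g_j],\qquad g_i=DT^{\sigma_i}\partial^{k_i}\theta,\qquad j\ge2,\quad\sum k_i\ge1,\quad\sum|\sigma_i|\le6.$$
Here $B$ is smooth in $(y,\ell,D\theta)$ and multilinear in the $g_i$. The *order* of $g_i$ is $k_i+|\sigma_i|$, which may be zero. We say that $q$ has *type* $(N_1,N_2)$ if each order is at most $N_1$ and their sum is at most $N_2$.

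**Lemma 3.** *Let $k\ge1$, $|\alpha|\le6$ and $N=k+|\alpha|$. For all $v\in H^1$,*
$$\langle U_{k+2,\alpha}+\mu s^2U_{k,\alpha},v\rangle+s^2\langle ADU_{k,\alpha}+\Lambda_{k,\alpha}+R_{k,\alpha},Dv\rangle=0. \tag{15}$$
*Here $\Lambda_{k,\alpha}=\sum_{|\sigma|<|\alpha|}C_{\alpha\sigma}(y)DU_{k,\sigma}$ with smooth coefficients, and $R_{k,\alpha}$ is a finite sum of nonlinear terms of type $(N-1,N)$.*

*Proof.* Suppose $\langle f,v\rangle+\langle G,Dv\rangle=0$ for all $v\in C^\infty(\overline\Omega)$. Testing with $-Tv$ gives the same identity for the pair $Tf$ and $\hat TG:=TG-G(Db)^\top$. Apply this repeatedly to the weak form of (12). It remains to expand $\hat T^\alpha P_k\Pi$.

Write $\Pi=A_0D\theta+\Theta(y,D\theta)$, where $\Theta(y,H)=O(|H|^2)$ is smooth. The linear part contributes $A_0DU_{k,\alpha}+\Lambda_{k,\alpha}$.

Expand the contribution of $\Theta$ by the chain rule. Every term contains a time derivative, because $P_k$ has no zeroth-order part. Terms with at least two differentiated factors have type $(N-1,N)$. In a term with only one differentiated factor, the coefficient vanishes at $D\theta=0$, so it supplies a second factor $D\theta$ of order zero.

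The only term with a factor of order $N$ is $(A-A_0)DT^\alpha\partial^k\theta$. It differs from $(A-A_0)DU_{k,\alpha}$ by terms of type $(N-1,N)$. ∎

**Lemma 4.** *If $q$ has type $(7,9)$, then $\|q\|_X\lesssim s^\delta\mathcal Z^2$. If $q$ has type $(8,9)$, then $\|q\|_*\lesssim s^\gamma\mathcal Z^2$.*

*Proof.* Let $g_1$ have the largest order. Every other factor has order at most $4$. By Lemma 2(b), its $M$-norm is $O(\mathcal X)$, and is $O(s^\delta\mathcal X)$ if it contains a time derivative. The chain rule gives $\|B(y,\ell,D\theta)\|_M\lesssim1$.

If $g_1$ has order at most $7$, then $\|g_1\|_X$ obeys the same bounds, by the definition of $\mathcal X$. At least one factor contains a time derivative. So Lemma 2(b) gives the first claim, and Lemma 2(c) gives the second for such terms.

If $g_1$ has order $8$, then $k_1\ge2$ because $|\sigma_1|\le6$. Up to terms of type $(7,9)$, we may replace $g_1$ by $DU_{k_1,\sigma_1}$. Bound the other factors in $L^\infty$. By Lemma 2(c), the resulting term has $*$-norm at most $Cs\|DU_{k_1,\sigma_1}\|\,\mathcal X\le Cs^\gamma\mathcal E\mathcal X$. ∎

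### 4.4 The energy estimate

**Lemma 5.** *Let $k\ge2$, and let $U,G$ be smooth. Suppose that for all $v\in H^1$,*
$$\langle L_{k+1}L_kU+\mu s^2U,v\rangle+s^2\langle ADU+G,Dv\rangle=0.$$
*Put $\Phi=\sup s^{-\gamma}(\|G\|_*+\|G'\|_*)$. Then*
$$\sup s^{-\gamma}(\|U'\|+\|U\|_s)\lesssim\|U'(\tau_0)\|+\|U(\tau_0)\|_{H^1}+\Phi.$$

*Proof.* Choose $C_0$ so that $\mathcal B(u,v)=\langle ADu,Dv\rangle+C_0\langle u,v\rangle$ satisfies $\mathcal B(v,v)\simeq\|v\|_{H^1}^2$. Put
$$Y=e^{\gamma\tau}U,\qquad p=c_k+c_{k+1}-2\gamma,\qquad r=(c_k-\gamma)(c_{k+1}-\gamma),\qquad f(v)=-e^{\gamma\tau}s^2\langle G,Dv\rangle.$$
Both $p$ and $r$ are positive, because $c_k,c_{k+1}\ge2>\gamma$. Also $|f(v)|+|f'(v)|\lesssim\Phi\|v\|_s$.

Since $1-\ell$, $\ell'$ and $s^2$ are $O(e^{-2\tau})$, the equation reads
$$\langle Y''+pY'+rY+\varrho,v\rangle+s^2\mathcal B(Y,v)=f(v),\qquad\|\varrho\|\lesssim e^{-2\tau}(\|Y\|+\|Y'\|).$$
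Define
$$E=\tfrac12\|Y'+\tfrac p2Y\|^2+\big(\tfrac r2+\tfrac{p^2}8\big)\|Y\|^2+\tfrac12s^2\mathcal B(Y,Y)\simeq\|Y'\|^2+\|Y\|_s^2.$$
Testing with $v=Y'+\frac p2Y$ gives
$$\begin{aligned}(E-f(Y))'={}&-\tfrac p2\big(\|Y'\|^2+r\|Y\|^2+s^2\mathcal B(Y,Y)\big)-\ell s^2\mathcal B(Y,Y)\\&+\tfrac12s^2\langle A'DY,DY\rangle-\langle\varrho,v\rangle+\tfrac p2f(Y)-f'(Y).\end{aligned}$$
We have $-\ell\le1-\ell\lesssim e^{-2\tau}$, and $\|A'\|_\infty\lesssim e^{-\delta\tau}$ by (13). The last two terms are $O(\Phi\sqrt E)$.

For a large constant $C_1$, the quantity $\hat E=E-f(Y)+C_1\Phi^2$ is comparable to $E+\Phi^2$. By Young's inequality,
$$\hat E'\le(-c+Ce^{-\delta\tau})\hat E+C\Phi^2$$
for some $c>0$. Gronwall's inequality gives $\hat E\lesssim\hat E(\tau_0)+\Phi^2$. ∎

### 4.5 Proof of (14)

**Step 1: energies.** Let $k\ge2$ and $k+|\alpha|\le8$. Apply Lemma 5 to (15) with $G=\Lambda_{k,\alpha}+R_{k,\alpha}$.

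Both $R_{k,\alpha}$ and $R_{k,\alpha}'$ are sums of terms of type $(8,9)$. By Lemma 4 they contribute $O(\mathcal Z^2)$ to $\Phi$. Since $U_{k,\sigma}'=U_{k+1,\sigma}-c_k\ell U_{k,\sigma}$, Lemma 2(c) gives
$$\|\Lambda_{k,\alpha}\|_*+\|\Lambda_{k,\alpha}'\|_*\lesssim\sum_{|\sigma|<|\alpha|}\big(\|U_{k,\sigma}\|_s+\|U_{k+1,\sigma}\|_s\big).$$
The terms on the right occur in $\mathcal E$ and carry fewer vector fields. Induction on $|\alpha|$, for all admissible $k$ at once, yields
$$\mathcal E\lesssim\eta. \tag{16}$$

In Steps 2 and 3, let $k\ge1$ and $k+|\alpha|\le7$. The pair $(k+1,\alpha)$ then occurs in $\mathcal E$, so (16) gives
$$\|U_{k+2,\alpha}\|\lesssim\eta s^{3/2+\delta},\qquad\|U_{k+1,\alpha}\|_{H^1}\lesssim\eta s^{1/2+\delta}. \tag{17}$$

**Step 2: elliptic estimates.** Integrate $(s^{-c_k}U_{k,\alpha})'=s^{-c_k}U_{k+1,\alpha}$. Since $c_k>\delta$, this gives $\|U_{k,\alpha}\|\lesssim\eta s^\delta$.

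Divide (15) by $s^2$, and apply (E) with the fixed coefficient $A_0$ and
$$G=(A-A_0)DU_{k,\alpha}+R_{k,\alpha}+\Lambda_{k,\alpha}.$$
The first two summands consist of terms of type $(7,9)$. By Lemma 4, their $H^1$ norms are $O(s^{\delta-1/2}\mathcal Z^2)$. Together with (17), this gives
$$\|U_{k,\alpha}\|_{H^2}\lesssim\eta s^{\delta-1/2}+\sum_{|\sigma|<|\alpha|}\|U_{k,\sigma}\|_{H^2}.$$
By induction on $|\alpha|$,
$$\|U_{k,\alpha}\|_{H^2}\lesssim\eta s^{\delta-1/2}. \tag{18}$$

**Step 3: traces.** Put $g=s^{-c_k}\bar DU_{k,\alpha}$. By (17) and (18),
$$\|g'\|\lesssim\eta s^{\delta-c_k+1/2},\qquad\|g\|_{H^1}\lesssim\eta s^{\delta-c_k-1/2}.$$
For $0\le\tau-\tilde\tau\le1$, apply Lemma 2(a) to the increment $g(\tau)-g(\tilde\tau)$. The two half powers cancel, leaving
$$[g(\tau)-g(\tilde\tau)]\lesssim\eta\,s(\tau)^{\delta-c_k}.$$
Sum over steps of length at most one back to $\tau_0$. Since $c_k>\delta$, the sum is dominated by a geometric series, and $[g(\tau)]\lesssim\eta s^{\delta-c_k}$. With (18), we obtain
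$$\|\bar DU_{k,\alpha}\|_X\lesssim\eta s^\delta. \tag{19}$$

**Step 4: terms without time derivatives.** For $|\alpha|\le6$ we have $(T^\alpha\theta)'=U_{1,\alpha}$. Integrate (19) and (18), using $0<\delta<\frac12$:
$$[\bar DT^\alpha\theta]\lesssim\eta,\qquad\|T^\alpha\theta\|_{H^2}\lesssim\eta s^{\delta-1/2}.$$
Thus $\mathcal X\lesssim\eta$, and (14) follows.

### 4.6 Conclusion

The quantity $\mathcal Z$ is continuous in $\tau_1$ and is initially $O(\varepsilon)$. For small $\varepsilon_0$, (14) and a continuity argument give $\mathcal Z\le C\varepsilon$ throughout the lifespan. In particular $\|D\theta\|_\infty\le\eta_0/2$.

Suppose the lifespan is finite, so that $s$ is bounded below. By Lemma 2(b), the functions $\theta,\theta',\theta'',D\theta,D\theta'$ and $DT\theta$ are bounded. This controls all second derivatives of $\theta$ except the second normal derivative in $\mathcal V$. Its coefficient in (11) is uniformly invertible, by the Legendre–Hadamard condition, so it is bounded too. Hence $D^2_{t,y}x$ is bounded and the graph of the solution is precompact in $\mathcal U$. This contradicts (L), so the solution is global.

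By (13), $\|\theta\|_{C^1}\lesssim\varepsilon$ and $\|\theta'\|_{C^1}\lesssim\varepsilon e^{-\delta\tau}$. Therefore $\theta$ has a $C^1$ limit $\theta_\infty$, and $\|\theta-\theta_\infty\|_{C^1}\lesssim\varepsilon s^\delta$. Put $\varphi_\infty=\varphi+\theta_\infty$. Embeddings of $\overline\Omega$ form an open set in $C^1$, so $x(t,\cdot)$ and $\varphi_\infty$ are embeddings. Finally,
$$x_t=\dot a\,(\varphi+\theta)+\frac{v_\infty}m\,\theta',\qquad s^\delta\simeq(1+t)^{-\nu},$$
which gives the stated decay. ∎
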